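\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf The Two-Sample Smirnov Distribution\\[4pt] for Arbitrary Sample Sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{abstract}
Hodges observed in 1958 that, for samples of unequal sizes $m$ and $n$, the first
correction to Smirnov's limit law behaves erratically, and he left its general form
undetermined. Borovkov found the correction when $m/n$ is a fixed rational number.
By cutting lattice paths in an $m\times n$ rectangle at their last record below a line,
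we determine the correction for all $m$ and $n$, for both the one-sided and the two-sided
statistic. For thresholds bounded away from zero the error is $O(1/\min(m,n))$, with no
condition on $m/n$ or on $\gcd(m,n)$. The correction consists of an explicit shift and a
sawtooth sum, and the sawtooth sum is negligible for almost all pairs $(m,n)$.
\end{abstract}

\noindent {\bf Keywords:} Kolmogorov--Smirnov test, lattice path, ladder height,
asymptotic expansion

\noindent {\bf AMS Classification:} 62E20, 60G50, 05A16

\section{Introduction}

In this paper, using lattice paths between two parallel lines, we solve the problem of
Hodges on the second term in the null distribution of the two-sample Smirnov statistic.

Let $F_m$ and $G_n$ be the empirical distribution functions of two independent samples
of sizes $m$ and $n$ from the same continuous distribution. Put
\[
N=m+n,\qquad p=\frac mN,\qquad q=\frac nN,\qquad M=\frac{mn}{N},
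\]
so that $M$ lies between $\frac12\min(m,n)$ and $\min(m,n)$. The Smirnov statistics are
\[
D^+=\sqrt M\,\sup(F_m-G_n),\qquad D^-=\sqrt M\,\sup(G_n-F_m),\qquad D=\max(D^+,D^-).
\]
For $a,b>0$, let
\[
Q(a,b)=\sum_{j\in\ZZ}\left(e^{-2j^2(a+b)^2}-e^{-2(a+j(a+b))^2}\right).
\]
This is the probability that a Brownian bridge stays in $(-b,a)$. In particular,
$Q(a,a)$ is Kolmogorov's distribution function and $Q(a,\infty)=1-e^{-2a^2}$. The following
limit theorem goes back to Smirnov \cite{Smirnov}.

\begin{thm}\label{smirnov}
As $m,n\to\infty$, the probability $\PP(D^+<a,\,D^-<b)$ tends to $Q(a,b)$.
\end{thm}

For $m=n$, Gnedenko and Korolyuk \cite{GK} showed that
\begin{equation}\label{gk}
\PP\left(D^+\ge \frac{k}{\sqrt{2n}}\right)=\binom{2n}{n-k}\Big/\binom{2n}{n},
\end{equation}
and Kemperman \cite{Kemperman} expanded the joint distribution of $D^+$ and $D^-$.
Korolyuk \cite{Korolyuk1,Korolyuk2} treated the case in which one sample size divides the
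other. Hodges \cite{Hodges} studied nearly equal sample sizes, and found that the error in
Theorem \ref{smirnov} then contains an oscillating term of order $M^{-1/2}$. For practical
use with $m\le n$ he suggested the approximation
\begin{equation}\label{hodges}
\PP(D^+\ge a)\approx\exp\left(-2a^2-\frac{4a}{\sqrt M}\cdot\frac{1+p}{6}\right).
\end{equation}
His work leaves the following problem.

\begin{prob}\label{problem}
Determine the term of order $M^{-1/2}$ in the distributions of $D^+$ and $D$ for arbitrary
sample sizes $m$ and $n$.
\end{prob}

Borovkov \cite{Borovkov} obtained expansions when $m/n$ is a fixed rational number; see also
Borovskikh \cite{Borovskikh}. For general random walks, the idea of shifting a boundary by a
mean overshoot was developed by Siegmund \cite{Siegmund}, Siegmund and Yuh \cite{SY} and
Keener \cite{Keener}. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} gave expansions and
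error bounds for walks conditioned to stay positive, and Nicod\`eme \cite{Nicodeme} expanded
the distribution of the height of a lattice bridge. These expansions are for a fixed step
distribution. In Problem \ref{problem}, both the step distribution and the lattice carrying
it change with $m$ and $n$. Wei and Dudley \cite[Section 3.5]{WD} discuss the obstacles to an
expansion, and as far as we know none has been given that holds for all pairs $(m,n)$.

Our solution involves a constant $\rho$ and a sum $\Psi$. Write $p=u/v$ in lowest terms. We
shall see that $uw^v-vw^u+v-u$ has $u-1$ zeros $\zeta_1,\ldots,\zeta_{u-1}$ in $|w|<1$,
counted with multiplicity. Define
\begin{equation}\label{rho}
\rho=\frac{1+p}{6}-\frac1{2v}\sum_{i=1}^{u-1}\frac{1+\zeta_i}{1-\zeta_i}.
\end{equation}
Let $g(t,z)=(2\pi t)^{-1/2}e^{-z^2/2t}$, and let
\[
h_{a,b}(t)=\sum_{j\in\ZZ}\frac{a+2j(a+b)}{t}\,g\bigl(t,a+2j(a+b)\bigr),\qquad
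f_{a,b}(t)=2\sqrt{2\pi}\,h_{a,b}(t)\,h_{a,b}(1-t),
\]
where $h_{a,b}(t)=0$ for $t\le0$. With the sawtooth function
$\psi(x)=\lceil x\rceil-x-\frac12$, define
\begin{equation}\label{Psi}
\Psi(a,b)=\frac1N\sum_{k=1}^{N}f_{a,b}\Bigl(\frac kN\Bigr)\,\psi\bigl(a\sqrt M+kp\bigr).
\end{equation}

\begin{thm}\label{main}
Let $\delta>0$. For all positive integers $m,n$ and all $a,b\ge\delta$, we have
\begin{equation}\label{expansion}
\PP(D^+<a,\,D^-<b)=Q\Bigl(a+\frac{\rho}{\sqrt M},\,b+\frac{\rho}{\sqrt M}\Bigr)
+\frac{\Psi(a,b)+\Psi(b,a)}{\sqrt M}+O\Bigl(\frac1M\Bigr),
\end{equation}
where the implied constant depends only on $\delta$.
\end{thm}

The case $a=b$ gives the distribution of $D$. Letting $b\to\infty$ gives
\[
\PP(D^+\ge a)=e^{-2(a+\rho/\sqrt M)^2}-\frac{\Psi(a,\infty)}{\sqrt M}+O\Bigl(\frac1M\Bigr),
\qquad
f_{a,\infty}(t)=\sqrt{\frac2\pi}\,\frac{a^2e^{-a^2/(2t(1-t))}}{(t(1-t))^{3/2}}.
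\]
Each summand in \eqref{rho} has positive real part. Thus $\rho\le(1+p)/6$, and $\rho$ equals
the constant in \eqref{hodges} if and only if $m$ divides $n$. For instance, $p=2/5$ gives
$\rho=0.217\ldots$, while $(1+p)/6=0.233\ldots$.

The next theorem describes when $\Psi$ matters. Let $\langle c\rangle$ be the distance from
$c$ to the nearest multiple of $N$, let $d(N)$ be the number of divisors of $N$, and put
\[
\Lambda=\min_{l\ge1}\;l\,(1+\langle lm\rangle)^2,
\]
the minimum being taken over integers.

\begin{thm}\label{osc}
For $a,b\ge\delta$, the following statements hold with constants depending only on $\delta$.

\noindent{\rm(1)} We have $\Psi(a,b)=O(1/\Lambda)$. For each $N$, all but at most
$(d(N)+4)\sqrt N$ values of $m$ satisfy $\Lambda>\sqrt N$, and for these values the terms
$\Psi$ may be omitted from \eqref{expansion}.

\noindent{\rm(2)} We have
\[
\Psi(a,b)=\frac{\psi(va\sqrt M)}{v}\,\partial_aQ(a,b)+O\bigl(\gcd(m,n)^{-4}\bigr).
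\]

\noindent{\rm(3)} If $l\ge1$ and $j$ are coprime integers and $c=lm-jN$, then
\[
\Psi(a,b)=\frac1l\int_0^1f_{a,b}(t)\,\psi\bigl(la\sqrt M+ct\bigr)\,dt
+O\Bigl(\frac{l+|c|}{N}\Bigr).
\]
\end{thm}

Part (2) contains the known case of a fixed ratio. Part (3) with $l=2$, $j=1$ and $c=-1$ gives
the oscillation found by Hodges for $n=m+1$. Every sequence of pairs with $M\to\infty$ has a
subsequence on which either $\Lambda\to\infty$, or (3) applies with fixed $l,j,c$. So these
resonances are the only source of oscillation at this order.

The error term in \eqref{expansion} cannot be improved. Take $m=n$ to be a square,
$a=1/\sqrt2$ and $b=\infty$. By \eqref{gk},
$\PP(D^+\ge a)=e^{-1}(1+\frac1{3n})+o(\frac1n)$, whereas by part (2) the explicit terms
in \eqref{expansion} give $e^{-1}(1+\frac1{4n})+o(\frac1n)$.

\section{Proof of the expansion for arbitrary sample sizes}

This section contains the proofs of Theorems \ref{main} and \ref{osc}. We first recall the
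lattice path model, as used by Hodges \cite{Hodges}, and some facts on ladder heights.

Read the pooled sample in increasing order, and take a step up for each observation from the
first sample and a step to the right for each observation from the second. This gives a
uniformly random lattice path in an $m\times n$ rectangle. Label the point reached after $i$
steps up and $j$ steps to the right by $ni-mj$. The labels along the path are the successive
values of $mn(F_m-G_n)$. For example, the path in Figure \ref{fig} has labels
$0,5,2,-1,4,9,6,3,0$, so that $\sup(F_3-G_5)=9/15$ and $\sup(G_5-F_3)=1/15$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (0,0) grid (5,3);
\draw[line width=2pt] (0,0)--(0,1)--(2,1)--(2,3)--(5,3);
\foreach \r in {0,...,3}{\foreach \s in {0,...,5}{
  \pgfmathtruncatemacro{\lab}{5*\r-3*\s}
  \node[fill=white,inner sep=2pt] at (\s,\r) {\small$\lab$};}}
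\end{tikzpicture}
\caption{The labels and a lattice path for $m=3$ and $n=5$}
\label{fig}
\end{figure}

Let $X$ equal $q$ with probability $p$ and $-p$ with probability $q$, and let $S_k$ be the sum
of $k$ independent copies of $X$. Note that $S_k\equiv-kp\pmod 1$. Given $S_N=0$, the sequence
$NS_k$ is distributed as the sequence of labels. Put
\[
\eps=M^{-1/2},\qquad \kappa=q-p,\qquad x=a/\eps,\qquad y=b/\eps,
\]
and let $\tau$ be the first time at which $S_k\notin(-y,x)$. Then
\begin{equation}\label{ratio}
\PP(D^+<a,\,D^-<b)=\frac{\PP(\tau>N,\,S_N=0)}{\PP(S_N=0)}.
\end{equation}
We shall often use the relations
\begin{equation}\label{moments}
\EE X=0,\qquad \EE(\eps X)^2=pq\eps^2=\frac1N,\qquad \EE(\eps X)^3=\frac{\eps\kappa}{N},
\qquad \EE(\eps X)^4\le\frac{\eps^2}{N}.
\end{equation}
From now on, implied constants depend only on $\delta$, and we assume that $\delta\le1$. Until
the end of the proof of Theorem \ref{main}, we also assume that $\eps\le\delta/4$ and that
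$\eps$ is sufficiently small in terms of $\delta$. This is no restriction, since all terms in
\eqref{expansion} are bounded. We do not assume that $m\le n$.

Let $T$ be the first $k\ge1$ with $S_k>0$, and let $T^*$ be the first $k\ge1$ with $S_k\le0$.
Both are finite almost surely. The ladder heights $H=S_T$ and $H^*=-S_{T^*}$ satisfy
$0<H\le q$ and $0\le H^*\le p$. They obey the Wiener--Hopf factorization, see Feller
\cite[Section XVIII.3]{Feller}.

\begin{thm}\label{WH}
For every complex number $\lambda$, we have
\[
1-\EE e^{\lambda X}=\bigl(1-\EE e^{\lambda H}\bigr)\bigl(1-\EE e^{-\lambda H^*}\bigr).
\]
\end{thm}

This identity relates the constant $\rho$ to the quantities
\[
\rho_+=\frac{\EE H^2}{2\,\EE H},\qquad \rho_-=\frac{\EE (H^*)^2}{2\,\EE H^*}.
\]

\begin{lem}\label{ladder}
We have $\EE H\cdot\EE H^*=pq/2$ and $\rho_\pm=\rho\pm\kappa/6$. In particular,
$\EE H\ge q/2$ and $0<\rho\le1/4$.
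\end{lem}

\begin{proof}
Comparing the coefficients of $\lambda^2$ and $\lambda^3$ in Theorem \ref{WH}, we get
$\EE H\cdot\EE H^*=pq/2$ and $\rho_+-\rho_-=\kappa/3$. With $w=e^{\lambda/v}$, the same theorem
becomes the polynomial identity
\[
-\frac1v\,(uw^v-vw^u+v-u)=\bigl(1-\EE w^{vH}\bigr)\bigl(w^u-\EE w^{u-vH^*}\bigr).
\]
The first factor on the right has no zero in $|w|<1$. The second has degree $u$, has a simple
zero at $1$, and has no zero in $|w|>1$. A zero of the left side with $|w|=1$ satisfies
$w^u=w^v=1$, and hence equals $1$. It follows that there are $u-1$ zeros in $|w|<1$, and that
for some constant $C$,
\[
1-\EE e^{-\lambda H^*}=C\,(1-e^{-\lambda/v})\prod_{i=1}^{u-1}\bigl(1-\zeta_ie^{-\lambda/v}\bigr).
\]
Taking the ratio of the coefficients of $\lambda^2$ and $\lambda$, we obtain
\[
\rho_-=\frac1{2v}-\frac1v\sum_i\frac{\zeta_i}{1-\zeta_i}
=\frac p2-\frac1{2v}\sum_i\frac{1+\zeta_i}{1-\zeta_i}=\rho-\frac\kappa6 .
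\]
The last assertions follow from $H\le q$ and $H^*\le p$.
\end{proof}

We also need to know that a single ladder step is short. The factors $q$ and $p$ in the next
lemma are what make our estimates uniform in $m/n$. Let $B$ be the event that
$S_k\le-\delta/\eps$ for some $k\le T$, and let $B^*$ be the event that $S_k\ge\delta/\eps$
for some $k\le T^*$.

\begin{lem}\label{ruin}
We have
\[
\PP(B)+\EE\min(T/N,1)=O(q\eps),\qquad \PP(B^*)+\EE\min(T^*/N,1)=O(p\eps).
\]
\end{lem}

\begin{proof}
Put $\ell=\delta/\eps$, and let $\sigma$ be the first time at which $S_k\notin(-\ell,0]$. By
Wald's identities, $0=\EE S_\sigma\le q-\ell\,\PP(B)$ and
\[
pq\,\EE\sigma=\EE S_\sigma^2\le q^2+(\ell+1)^2\,\PP(B).
\]
Hence $\PP(B)=O(q\eps)$ and $\EE\sigma/N=\eps^2pq\,\EE\sigma=O(q\eps)$. Since $T=\sigma$
outside $B$, the first estimate follows. The second is proved in the same way, using the first
time $k\ge1$ at which $S_k\notin(0,\ell)$.
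\end{proof}

We compare the walk with Brownian motion. For $\alpha,\beta\ge\delta/2$ and $L=\alpha+\beta$,
let
\begin{equation}\label{K}
K(t,z)=\sum_{j\in\ZZ}\bigl(g(t,z+2jL)-g(t,z-2\alpha+2jL)\bigr),
\end{equation}
and write $h_+=h_{\alpha,\beta}$ and $h_-=h_{\beta,\alpha}$. Then $K_t=\frac12K_{zz}$ and
$\sqrt{2\pi}\,K(1,0)=Q(\alpha,\beta)$, and
\begin{equation}\label{bdry}
K(t,\alpha)=K(t,-\beta)=0,\qquad K_z(t,\alpha)=-2h_+(t),\qquad K_z(t,-\beta)=2h_-(t).
\end{equation}
It is classical that $h_+$ and $h_-$ are the densities of the time at which a Brownian motion
started at $0$ leaves $(-\beta,\alpha)$ through $\alpha$ and through $-\beta$, respectively;
see \cite[Section 2.8]{KS}.

For $0<t\le1$ and $|z|\ge\delta/4$, each derivative of $g$ is $O(e^{-z^2/4})$ and tends to $0$
as $t\to0$. Consequently, for $0\le t\le1$ and $-\beta-\delta/4\le z\le\alpha+\delta/4$, the
functions $K-g$, $h_+$ and $h_-$ are smooth, their derivatives of any fixed order in
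$t,z,\alpha,\beta$ are $O(1)$, and all of them vanish at $t=0$. We use these bounds without
further comment. Let
\[
J_\pm(t)=\int_0^th_\pm(s)\,h_\pm(t-s)\,ds .
\]

\begin{lem}\label{heat}
We have
\begin{gather}
\partial_\alpha Q(\alpha,\beta)=2\sqrt{2\pi}\,J_+(1),\qquad
\partial_\beta Q(\alpha,\beta)=2\sqrt{2\pi}\,J_-(1),\label{h1}\\
K_{zzz}(1,0)=2J_-'(1)-2J_+'(1),\label{h2}\\
\int_0^1t\,h_\pm'(t)\,h_\pm(1-t)\,dt=\tfrac12\bigl(J_\pm'(1)-J_\pm(1)\bigr).\label{h3}
\end{gather}
\end{lem}

\begin{proof}
The function $\partial_\alpha K$ is a smooth solution of the heat equation on
$[0,1]\times[-\beta,\alpha]$ that vanishes at $t=0$. By \eqref{bdry}, it equals $2h_+(t)$ at
$z=\alpha$ and $0$ at $z=-\beta$. Stopping a Brownian motion at its exit time gives
$\partial_\alpha K(t,0)=2J_+(t)$. Similarly, $\partial_\beta K(t,0)=2J_-(t)$. This proves
\eqref{h1}.

Differentiating \eqref{K} term by term, we see that
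$(\partial_\alpha-\partial_\beta)K(t,0)=-2K_z(t,0)$. Hence $K_z(t,0)=J_-(t)-J_+(t)$, and
\eqref{h2} follows from $K_{zzz}=2K_{zt}$.

Let $A$ be the integral in \eqref{h3}. Integrating by parts and replacing $t$ by $1-t$, we get
\[
A=-J_\pm(1)+\int_0^1(1-t)\,h_\pm'(t)\,h_\pm(1-t)\,dt=-J_\pm(1)+J_\pm'(1)-A,
\]
which is \eqref{h3}.
\end{proof}

To allow for the skewness of $X$, we write $\widetilde F=F+\frac{\eps\kappa}{6}\,tF_{zzz}$ for
a function $F(t,z)$. Let
\[
\Phi_\pm(t,r)=r\,h_\pm(t)\pm\frac\kappa3\,t\,h_\pm'(t).
\]
For $t\le1$ and $|r|\le1$, these functions are bounded and Lipschitz in $t$, and they vanish
for $t\le0$. By \eqref{bdry}, Taylor's formula and $K_{zzz}=2K_{zt}$, we have for $0\le t\le1$
and $|r|\le1$,
\begin{equation}\label{near}
\begin{split}
\widetilde K(t,\alpha+\eps r)&=-2\eps\,\Phi_+(t,r)+O(\eps^2),\\
\widetilde K(t,-\beta-\eps r)&=-2\eps\,\Phi_-(t,r)+O(\eps^2).
\end{split}
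\end{equation}
The next lemma expresses the probability of staying in a strip in terms of these boundary
values. Stopping a solution of the heat equation along the walk is a standard device; compare
Keener \cite{Keener}.

\begin{lem}\label{stop}
Let $0\le j\le N$ and $-\beta<z<\alpha$. Assume that $z/\eps\equiv jp\pmod1$ and
$j/N+z^2\ge\delta^2/4$. Put $Y_i=z+\eps S_i$, and let $\nu$ be the first time at which
$Y_i\notin(-\beta,\alpha)$. Then
\begin{equation}\label{local}
\eps^{-1}\PP(Y_j=0)=\widetilde g(j/N,z)+O(\eps^2)
\end{equation}
and
\begin{equation}\label{strip}
\eps^{-1}\PP(\nu>j,\,Y_j=0)=\widetilde K\Bigl(\frac jN,z\Bigr)
-\EE\Bigl[\widetilde K\Bigl(\frac{j-\nu}{N},Y_\nu\Bigr);\,\nu\le j\Bigr]+O(\eps^2).
\end{equation}
Relation \eqref{local} does not require the condition $-\beta<z<\alpha$.
\end{lem}

\begin{proof}
Put $s=jpq$ and $r=-z/\eps$, so that $s+r^2\ge\delta^2M/4$ is large. For \eqref{local}, it
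suffices to show that
\begin{equation}\label{edge}
\PP(S_j=r)=g(s,r)\Bigl(1+\frac{\kappa r^3}{6s^2}-\frac{\kappa r}{2s}\Bigr)
+O\bigl((s+r^2)^{-3/2}\bigr),
\end{equation}
where the main term is read as $0$ if $s=0$. If $|r|\le s^{2/3}$, then $s$ is large. Since $jp$
and $jq$ are at least $s$, Stirling's formula gives, uniformly in $p$,
\[
\PP(S_j=r)=g(s,r)\exp\Bigl(\frac{\kappa r^3}{6s^2}-\frac{\kappa r}{2s}
+O\Bigl(\frac1s+\frac{r^4}{s^3}\Bigr)\Bigr).
\]
Expanding the exponential leaves an error $O(g(s,r)\,s^{-1}(1+r^2/s)^3)$, which implies
\eqref{edge}. If $|r|>s^{2/3}$, then $|r|$ is large and $s+r^2\le2r^2$. In this case the
probability is at most $2e^{-r^2/(2s+|r|)}$ by Bernstein's inequality, so both the probability
and the main term are $O(e^{-\sqrt{|r|}/4})$. This proves \eqref{local}.

By the Markov property at $\nu$, and by \eqref{local} applied at $z$ and at $Y_\nu$, relation
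\eqref{strip} holds with $\widetilde g$ in place of $\widetilde K$. It remains to treat
$I=\widetilde K-\widetilde g$. For $1/N\le t\le1$ and $-\beta<w<\alpha$, Taylor's formula and
\eqref{moments} yield
\[
\EE\, I\Bigl(t-\frac1N,\,w+\eps X\Bigr)-I(t,w)
=\frac1N\Bigl(-I_t+\frac12I_{zz}+\frac{\eps\kappa}{6}I_{zzz}\Bigr)(t,w)
+O\Bigl(\frac{\eps^2}{N}\Bigr).
\]
Since $-I_t+\frac12I_{zz}=-\frac{\eps\kappa}6(K-g)_{zzz}$, the right side is $O(\eps^2/N)$.
Summing over the steps up to time $\min(\nu,j)$ and using $I(0,\cdot)=0$, we obtain
\[
I\Bigl(\frac jN,z\Bigr)-\EE\Bigl[I\Bigl(\frac{j-\nu}{N},Y_\nu\Bigr);\,\nu\le j\Bigr]=O(\eps^2).
\]
Adding this to the relation for $\widetilde g$ gives \eqref{strip}.
\end{proof}

To apply Lemma \ref{stop} to \eqref{ratio}, we need the joint distribution of the exit time
and the overshoot. This distribution depends irregularly on time. We show that the
probability of a record just below the boundary depends smoothly on time. Let $x_k$ be the
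unique point of $[x-1,x)$ with $x_k\equiv-kp\pmod1$, and let $A_k$ be the event that
\[
S_k=x_k\quad\text{and}\quad -y<S_i<x_k\ \text{ for }0\le i<k.
\]

\begin{lem}\label{record}
For $1\le k\le N$, we have
\[
\PP(A_k)=\frac{h_{a,b}(k/N)}{N\,\EE H}+O(p\eps^3).
\]
In particular, $\PP(A_k)=O(p\eps^2)$.
\end{lem}

\begin{proof}
Rotate the first $k$ steps of the path by a half turn, that is, replace $S_i$ by $S_k-S_{k-i}$.
This preserves probabilities, and shows that
\[
\PP(A_k)=\PP\bigl(S_k=x_k,\ 0<S_i<x_k+y\text{ for }1\le i\le k\bigr).
\]
In the last event the first step must be $q$. Condition on this step, and apply Lemma
\ref{stop} to $Y_i=\eps(S_{i+1}-x_k)$ with
\[
j=k-1,\qquad\alpha=b,\qquad\beta=\eps x_k,\qquad z=-\beta+\eps q .
\]
Its hypotheses hold because $a-\eps\le\beta<a$ and $\eps\le\delta/4$. By \eqref{near},
\begin{equation}\label{r1}
\frac{\PP(A_k)}{p\,\eps}=-2\eps\,\Phi_-\Bigl(\frac jN,-q\Bigr)
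-\EE'\Bigl[\widetilde K\Bigl(\frac{j-\nu}{N},Y_\nu\Bigr);\,\nu\le j\Bigr]+O(\eps^2),
\end{equation}
where a prime denotes conditioning on $S_1=q$.

Since $\PP(S_1=q)=p$, Lemma \ref{ruin} shows that $\PP'(B^*)$ and $\EE'\min(T^*/N,1)$ are
$O(\eps)$. Outside $B^*$, we have $\nu=T^*-1$ and $Y_\nu=-\beta-\eps H^*$. By \eqref{near},
$\widetilde K$ is $O(\eps)$ at every possible exit point. Hence the expectation in \eqref{r1}
equals
\[
-2\eps\,\EE'\,\Phi_-\Bigl(\frac{j+1-T^*}{N},H^*\Bigr)+O(\eps^2)
=-2\eps\,\EE'\,\Phi_-\Bigl(\frac jN,H^*\Bigr)+O(\eps^2).
\]
On substituting this into \eqref{r1}, the terms with $\kappa$ cancel, and we get
\[
\PP(A_k)=2\eps^2\,p\,(q+\EE'H^*)\,h_-(j/N)+O(p\eps^3).
\]
If the first step is $-p$, then $H^*=p$. Therefore $p(q+\EE'H^*)=\EE H^*\le p$. Moreover,
$h_-(j/N)=h_{\beta,b}(j/N)=h_{a,b}(k/N)+O(\eps)$. Finally, $2\eps^2\,\EE H^*=1/(N\,\EE H)$ by
Lemma \ref{ladder}. The lemma follows.
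\end{proof}

We can now sum over the position of the last record. Let $U$ be the event that $S_\tau\ge x$,
and let $R$ be the distance from $S_\tau$ to the interval $[-y,x]$.

\begin{lem}\label{exit}
Let $\varphi$ be a function on $[0,\infty)$ that vanishes on $[1,\infty)$ and has Lipschitz
constant $O(1)$. Put $W=\varphi\,h_{a,b}$. Then
\begin{align}
\EE\bigl[\varphi(\tau/N);\,U\bigr]&=\int_0^1W(t)\,dt+O(\eps),\label{e0}\\
\EE\bigl[R\,\varphi(\tau/N);\,U\bigr]&=\rho_+\int_0^1W(t)\,dt
+\frac1N\sum_{k=1}^NW\Bigl(\frac kN\Bigr)\psi(x+kp)+O(\eps).\label{e1}
\end{align}
\end{lem}

\begin{proof}
Let $\chi(r)$ be either $\one\{r\ge0\}$ or $\max(r,0)$, and let
$E=\EE[\chi(R)\,\varphi(\tau/N);U]$. Put $\theta_k=x-x_k\in(0,1]$, so that
$\theta_k\equiv x+kp\pmod1$.

On $U$, the walk reaches a strict maximum at time $\tau$. Let $k$ be the preceding time at which
it reaches a strict maximum. Since $x>1$ and the steps are less than $1$, we have $k\ge1$ and
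$S_k=x_k$, so that $A_k$ occurs. Conversely, suppose that $A_k$ occurs, and let $T,H,B$ refer
to the walk restarted at time $k$. Then $U$ occurs with this value of $k$ if and only if
$H\ge\theta_k$ and the walk stays above $-y$ between times $k$ and $k+T$. In this case
$\tau=k+T$ and $R=H-\theta_k$.

The condition of staying above $-y$ can fail only on $B$. By Lemma \ref{ruin}, we may drop it
and replace $\varphi((k+T)/N)$ by $\varphi(k/N)$, which gives
\begin{equation}\label{e2}
E=\sum_{k=1}^N\PP(A_k)\Bigl(\varphi(k/N)\,\EE\chi(H-\theta_k)+O(q\eps)\Bigr).
\end{equation}
By Lemma \ref{record}, the error terms add up to $O(Npq\eps^3)=O(\eps)$. Next,
$\EE\chi(H-\theta_k)$ is at most $1$, and it vanishes unless $\theta_k\le q$. Summing the
relation $\theta_{k+1}=\theta_k-q+\one\{\theta_k\le q\}$ and using $\theta_{N+1}=\theta_1$, we
see that exactly $Nq$ values of $k$ satisfy $\theta_k\le q$. So the error in Lemma \ref{record}
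also contributes $O(Npq\eps^3)$ to \eqref{e2}. Setting $w_k=W(k/N)/N$ for $1\le k\le N$ and
$w_k=0$ for all other integers $k$, we arrive at
\begin{equation}\label{e3}
E=\frac1{\EE H}\sum_kw_k\,\EE\chi(H-\theta_k)+O(\eps).
\end{equation}

For $0<\theta\le1$ and $0\le\eta\le1$, the definition of $\psi$ gives
\begin{equation}\label{e4}
\one\{\eta\ge\theta\}=\eta+\psi(\theta)-\psi(\theta-\eta).
\end{equation}
The function $\psi_1(t)=\int_0^t\psi$ is bounded and has period $1$. Integrating \eqref{e4}
with respect to $\eta$, we get
\begin{equation}\label{e5}
\max(\eta-\theta,0)=\frac{\eta^2}{2}+\eta\,\psi(\theta)
-\bigl(\psi_1(\theta)-\psi_1(\theta-\eta)\bigr).
\end{equation}

We claim that, for $\eta=H$ and $\theta=\theta_k$, the differences at the ends of \eqref{e4}
and \eqref{e5} contribute only $O(\eps)$ to \eqref{e3}. Since $H\equiv-Tp\pmod1$, we have
$\theta_k-H\equiv x+(k+T)p\pmod1$. Thus for $\omega=\psi$ or $\omega=\psi_1$,
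\[
\sum_kw_k\bigl(\omega(\theta_k)-\omega(\theta_k-H)\bigr)=\sum_k(w_k-w_{k-T})\,\omega(x+kp).
\]
The function $W$, extended by zero outside $[0,1]$, is bounded and Lipschitz. Hence the last
sum has at most $2N$ nonzero terms, each of size $O(N^{-1}\min(T/N,1))$. By Lemma \ref{ruin},
its expectation is $O(q\eps)$. Since $\EE H\ge q/2$, the claim follows.

Substituting \eqref{e4} and \eqref{e5} into \eqref{e3}, and using
$\sum_kw_k=\int_0^1W+O(1/N)$, we obtain \eqref{e0} and \eqref{e1}.
\end{proof}

With these lemmas in hand, we can prove the expansion \eqref{expansion}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{stop} with $\alpha=a$, $\beta=b$, $j=N$ and $z=0$. Since $g_{zzz}(1,0)=0$,
relation \eqref{local} reads
\begin{equation}\label{m0}
\eps^{-1}\PP(S_N=0)=\frac1{\sqrt{2\pi}}+O(\eps^2).
\end{equation}
By \eqref{strip} and \eqref{near},
\begin{equation}\label{m1}
\eps^{-1}\PP(\tau>N,\,S_N=0)=K(1,0)+\frac{\eps\kappa}{6}K_{zzz}(1,0)
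+2\eps\,(E_++E_-)+O(\eps^2),
\end{equation}
where
\[
E_+=\EE\bigl[\Phi_+(1-\tau/N,R);\,U\bigr],\qquad
E_-=\EE\bigl[\Phi_-(1-\tau/N,R);\,U^c\bigr].
\]
We use \eqref{e1} with $\varphi(t)=h_+(1-t)$, and \eqref{e0} with
$\varphi(t)=(1-t)h_+'(1-t)$. In view of \eqref{Psi} and \eqref{h3}, this gives
\[
E_+=\rho_+J_+(1)+\frac{\Psi(a,b)}{2\sqrt{2\pi}}
+\frac\kappa6\bigl(J_+'(1)-J_+(1)\bigr)+O(\eps).
\]

To evaluate $E_-$, apply Lemma \ref{exit} to the walk $-S$. This interchanges $p$ with $q$ and
$a$ with $b$. The strict ascending ladder height of $-S$ is distributed as $H^*$ conditioned
to be positive, so $\rho_+$ is replaced by $\rho_-$. The sawtooth factor becomes
$\psi(y+kq)=\psi(y+(N-k)p)$. Since $f_{b,a}(t)=f_{b,a}(1-t)$ and $f_{b,a}(0)=0$, replacing $k$
by $N-k$ yields
\[
E_-=\rho_-J_-(1)+\frac{\Psi(b,a)}{2\sqrt{2\pi}}
-\frac\kappa6\bigl(J_-'(1)-J_-(1)\bigr)+O(\eps).
\]

Insert these two relations into \eqref{m1}. By \eqref{h2}, the terms with $J_\pm'(1)$ cancel
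the term with $K_{zzz}(1,0)$. By Lemma \ref{ladder}, both $J_+(1)$ and $J_-(1)$ have
coefficient $2\eps\rho$. Combining this with \eqref{ratio}, \eqref{h1} and \eqref{m0}, we find
that
\[
\PP(D^+<a,\,D^-<b)=Q(a,b)+\eps\rho\,(\partial_a+\partial_b)Q(a,b)
+\eps\bigl(\Psi(a,b)+\Psi(b,a)\bigr)+O(\eps^2).
\]
As $0<\rho\le1/4$ and the second derivatives of $Q$ are bounded for $a,b\ge\delta$, this is
equivalent to \eqref{expansion}.
\end{proof}

It remains to estimate the sawtooth sum.

\begin{proof}[Proof of Theorem \ref{osc}]
Write $f=f_{a,b}$, $x=a\sqrt M$ and $e(t)=e^{2\pi it}$. We use Hermite's identity
\begin{equation}\label{hermite}
\sum_{r=0}^{l-1}\psi\Bigl(t+\frac rl\Bigr)=\psi(lt).
\end{equation}
The function $f$ on $[0,1]$ extends to a smooth function of period $1$, whose Fourier
coefficients satisfy $\hat f(r)=O((1+|r|)^{-4})$. Hence for every integer $c$,
\[
V(c):=\frac1N\sum_{k=1}^Nf\Bigl(\frac kN\Bigr)e\Bigl(\frac{kc}{N}\Bigr)
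=\sum_{r\equiv-c\ (\mathrm{mod}\ N)}\hat f(r)=O\bigl((1+\langle c\rangle)^{-4}\bigr).
\]
By \eqref{h1}, we also have $V(0)=\partial_aQ(a,b)+O(N^{-4})$.

For integers $r$, write $\psi(x+r/v)=\sum_{-v/2<l\le v/2}\gamma_l\,e(lr/v)$. By
\eqref{hermite}, $\gamma_0=\psi(vx)/v$. The difference $\psi(x+(r+1)/v)-\psi(x+r/v)$ equals
$1-1/v$ for one residue $r$ modulo $v$ and $-1/v$ for the others. Thus for $l\ne0$ we have
$|\gamma_l|\,|e(l/v)-1|=1/v$, and so $|\gamma_l|\le1/(4|l|)$. Taking $r=ku$, we obtain
\begin{equation}\label{fourier}
\Psi(a,b)=\sum_l\gamma_lV(lm)=\frac{\psi(vx)}{v}\,V(0)
+O\Bigl(\sum_{1\le l\le v/2}\frac1{l\,(1+\langle lm\rangle)^4}\Bigr).
\end{equation}
For $1\le l\le v/2$, the numbers $\langle lm\rangle$ are distinct positive multiples of
$\gcd(m,n)$. This proves (2). It also shows that the sum in the error term is at most
$\Lambda^{-1}\sum_{r\ge1}(1+r)^{-2}$. Since $\langle vm\rangle=0$, we have $\Lambda\le v$, and
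therefore \eqref{fourier} gives $\Psi(a,b)=O(1/\Lambda)$.

Now fix $N$ and put $Z=\sqrt N$. If $\Lambda\le Z$, then $lm\equiv c\pmod N$ for some $l\le Z$
and some $c$ with $|c|\le\sqrt{Z/l}$. This congruence has $\gcd(l,N)$ solutions $m$ when
$\gcd(l,N)$ divides $c$, and none otherwise. So the number of such $m$ is at most
\[
\sum_{l\le Z}\Bigl(\gcd(l,N)+2\sqrt{Z/l}\Bigr)\le d(N)Z+4Z.
\]
For all other $m$ we have $\Lambda>\sqrt N\ge\sqrt M$, and (1) follows.

For (3), note that $x+kp=x+kj/l+ck/(lN)$. Split the sum \eqref{Psi} according to the residue
$r$ of $kj$ modulo $l$. The part belonging to $r$ is $1/l$ times a Riemann sum of mesh $l/N$
for the function $f(t)\,\psi(x+r/l+ct/l)$, whose total variation is $O(1+|c|/l)$. Replacing the
$l$ Riemann sums by integrals therefore costs $O((l+|c|)/N)$ in all. Adding the integrals by
means of \eqref{hermite} gives (3).
\end{proof}

\end{document}
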